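\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{Pentagram Surprises for Inscribed Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \medskip}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pr{\mathrm{pr}}

\begin{document}
\maketitle

\begin{abstract}
Schwartz and Tabachnikov found eight configuration theorems in which two
diagonal maps, applied alternately, carry a polygon inscribed in a conic
to another such polygon. They asked for an explanation and conjectured
that their list is complete. We prove that such a theorem holds for the
$a$- and $b$-diagonal maps on $N$-gons exactly when $a$ and $b$ generate
$\Z/N$ and the relations between them are generated by relations of
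length at most $4$. This gives one proof of all eight theorems, and
proves the conjecture for every pair of diagonal maps. The method also
gives a new theorem about $16$ points on a conic, and a version of
Clebsch's pentagon theorem in every dimension.
\end{abstract}

\section{Introduction}

Let $P$ be an $N$-gon in the projective plane and let $1\le k<N/2$. The
lines joining vertex $j$ to vertex $j+k$ form an $N$-gon $D_k(P)$ in the
dual plane. Up to a cyclic shift of the labels, $D_k$ is an involution.
The map $D_1$ is projective duality, $T_2=D_1D_2$ is the {\it pentagram
map\/} \cite{S1}, and the maps $T_k=D_1D_k$ with $k>2$ are the {\it deep
diagonal maps\/}. We call $P$ {\it inscribed\/} if its vertices lie on a
conic, and {\it circumscribed\/} if $D_1(P)$ is inscribed.

Schwartz's proof \cite{S2} of pentagram rigidity for centrally symmetric
octagons is built around a coincidence: $T_3$ preserves the inscribed
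octagons and the circumscribed octagons. The equations of these two
families supply his first invariant. This coincidence is one of eight
that Schwartz and Tabachnikov \cite{ST} found by computer. Write
$D_{212}=D_2D_1D_2$, and so on, and let $\sim$ denote projective
equivalence up to a shift of the labels. For an inscribed $N$-gon $P$,
five of the eight statements are
$$
\begin{array}{lll}
N=6:\ P\sim D_2(P), & N=7:\ P\sim D_{212}(P), & N=8:\ P\sim D_{21212}(P),\\[2pt]
N=9:\ P\sim D_{13131}(P), & N=12:\ P\sim D_{3434343}(P).
\end{array}
$$
The other three say that $T_3(P)$, $T_3^2(P)$, $T_3^3(P)$ is inscribed
when $N=8,10,12$ respectively.

\begin{conjecture}[Schwartz--Tabachnikov]
\label{conj}
Apart from relabelings and formal consequences, this list of theorems
about diagonal maps on inscribed and circumscribed polygons with $N\ge6$
is exhaustive. In particular, there is no such theorem for $N>12$.
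\end{conjecture}

Seven of the eight statements were checked in \cite{ST}, mostly by
symbolic computation. The last was too large to compute. Tabachnikov's
survey \cite[\S 4]{T} records Wang's synthetic proofs of the statements
about $T_3$ for $N=8,10$. It also reports unpublished proofs of these by
Nastasescu, and an unpublished proof for $N=12$ by Nilov. Both \cite{ST}
and \cite{T} ask whether a common pattern lies behind the list.

Each of the eight theorems uses just two diagonal maps. In this paper we
find the pattern, and we prove the conjecture for every pair of diagonal
maps, with no bound on $N$ or on the number of steps.

Fix distinct integers $a,b\in[1,N/2)$. Starting from $P_0=P$, form the
sequence
\begin{equation}
\label{seq}
\cdots \stackrel{D_a}{\longleftrightarrow} P_{-1}
\stackrel{D_b}{\longleftrightarrow} P_0
\stackrel{D_a}{\longleftrightarrow} P_1
\stackrel{D_b}{\longleftrightarrow} P_2
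\stackrel{D_a}{\longleftrightarrow} \cdots
\end{equation}
We call $t\ne0$ a {\it surprise\/} for $(N;a,b)$ if $P_t$ is inscribed
for every generic inscribed $P$. Exchanging $a$ and $b$ negates the
surprises. {\it Relabeling\/}, which multiplies $\pm a,\pm b$ by a unit
of $\Z/N$, preserves them. Define the {\it relation lattice\/}
$$\Lambda=\{(p,q)\in\Z^2:\ pa+qb\equiv0 \bmod N\}.$$
For $\lambda=(p,q)$ let $|\lambda|=|p|+|q|$ be its {\it length\/}, and let
$\delta(\lambda)=|p|-|q|$.

\begin{theorem}[Main]
\label{main}
The triple $(N;a,b)$ has a surprise if and only if $\gcd(a,b,N)=1$ and
$\Lambda$ is generated by vectors of length at most $4$. Up to relabeling
and exchanging $a$ with $b$, these triples and all their surprises are as
follows.
$$
\begin{array}{c|c|c}
(N;a,b) & \text{generators } \lambda,\ \mu & \text{surprises } t\ne0\\ \hline
(5;2,1) & (3,-1),\ (2,1) & \text{all } t\\
(6;2,1) & (2,2),\ (1,-2) & t\equiv0,1 \bmod 4\\
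(7;2,1) & (3,1),\ (1,-2) & 3\\
(8;2,1) & (4,0),\ (1,-2) & 5\\
(9;1,3) & (3,-1),\ (0,3) & 5\\
(12;3,4) & (4,0),\ (0,3) & 7\\
(8;1,3) & (3,-1),\ (2,2) & t\in2\Z\\
(10;1,3) & (3,-1),\ (1,3) & t\in4\Z\\
(12;1,3) & (3,-1),\ (0,4) & t\in6\Z
\end{array}
$$
\end{theorem}

Every pentagon is inscribed, and the other rows are the eight theorems of
\cite{ST}. Taking $(a,b)=(k,1)$ shows how special the situation in
\cite{S2} is. If $N>12$, then for every $k\ge2$ and almost every
inscribed $N$-gon $P$, no other polygon in the $T_k$-orbit of $P$ is
inscribed, and none is circumscribed.

The existence half of the Main Theorem comes from one formula. It holds
for {\it nets\/}, which are arrays of points indexed by $\Z^2$ and
periodic under a lattice $\Lambda$. Joining neighbors in the rows
replaces $D_a$, and joining neighbors in the columns replaces $D_b$. See
\S\ref{nets}.

\begin{theorem}[Short Relations]
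\label{short}
Let $\Lambda\subset\Z^2$ have finite index and no vectors of length $1$
or $2$. Suppose that $\lambda,\mu\in\Lambda$ and
$3\le|\mu|\le|\lambda|\le4$. Set
$$t=\delta(\lambda)-\delta(\mu).$$
If $P$ is a generic inscribed $\Lambda$-periodic net, then $P_t$ is
inscribed. If $|\mu|=3$ then moreover $P_t\sim P$.
\end{theorem}

Here $\Z^2/\Lambda$ need not be cyclic, so we get theorems that a search
among polygons would miss. For instance, $\lambda=(4,0)$ and $\mu=(0,4)$
give the following. {\it Put $16$ generic points of a conic in a
$4\times4$ array with cyclically ordered rows and columns. Join
neighboring points in each row, and then intersect neighboring lines in
each column. After four rounds of this, the $16$ points again lie on a
conic.}

There is also an infinite pattern, in which the dimension grows. A net
$V$ in $\P^{n-1}$ with planar faces has a sequence of {\it Laplace
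transforms\/} $V^{(m)}$, obtained by intersecting opposite sides of the
faces \cite{D}. In the plane, $P^{(m)}=P_{2m}$. We give the definitions
in \S\ref{higher}.

\begin{theorem}[Periodicity]
\label{periodic}
Let $n\ge3$, and let $V$ be a $\Lambda$-periodic net in $\P^{n-1}$ with
planar faces, in general position. If $\lambda,\mu\in\Lambda$ both have
length $n$, then $V^{(m)}\sim V$ for $m=(\delta(\lambda)-\delta(\mu))/2$.
\end{theorem}

For $n=3$ this contains Clebsch's theorem \cite{C} that $T_2(P)\sim P$
for pentagons, and Schwartz's theorem \cite{S1} that $T_2^2(P)\sim P$ for
hexagons.

We do not settle Conjecture \ref{conj} for words that use three or more
different diagonal maps. For these we prove only that each word can work
for finitely many $N$.

\begin{theorem}
\label{words}
Let $a_1,\dots,a_s\in[1,N/2)$, with $s\ge1$ and $a_j\ne a_{j+1}$. If
$D_{a_s}\cdots D_{a_1}$ takes generic inscribed $N$-gons to inscribed
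$N$-gons, then $N\le a_1+\dots+a_s+4$.
\end{theorem}

Several of our tools have a history. The pentagram map is treated as a
Laplace transform of a doubly periodic net in \cite{A}. Lifting the
tangents of a conic to the rulings of a hyperboloid goes back to
Dandelin's proof of Brianchon's theorem. According to \cite{T}, Nilov's
proof, which we have not seen, also uses a hyperboloid. For the interplay
between quadrics and Laplace transforms see \cite{BF}. Our Period Lemma
is related to the description of a dual polygon by an adjoint difference
operator, as in \cite{I}. It is also related to Glick's operator
\cite{G}, which realizes the equivalences for pentagons and hexagons and
which is interpreted in \cite{AI} as an infinitesimal monodromy.

In \S\ref{ideas} we prove the Period Lemma and Theorem \ref{periodic},
and then outline the proof of the Main Theorem in three steps. The
remaining sections take these steps in turn. No step needs a computer.

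\section{The Main Ideas}
\label{ideas}

\subsection{Nets}
\label{nets}

We work over $\C$. The real statements are equivalent, because real
inscribed polygons are Zariski dense among complex ones. Conics may be
singular unless we say otherwise.

Let $\Lambda\subset\Z^2$ have finite index and no vectors of length $1$
or $2$. Every relation lattice has these properties. The index is at
least $5$, because $0,\pm e_1,\pm e_2$ are distinct mod $\Lambda$. Except
in \S\ref{coprime} we denote the index by $N$. This agrees with the
earlier notation when $\gcd(a,b,N)=1$.

A {\it net\/} is a $\Lambda$-periodic map from a coset of $\Z^2$ in
$\frac12\Z^2$ to the projective plane or its dual. Define
$$AP(v)=\overline{P(v-e_1/2)\,P(v+e_1/2)},\qquad
BP(v)=\overline{P(v-e_2/2)\,P(v+e_2/2)}.$$
These maps are involutions. We define $P_t$ as in Equation \ref{seq},
with $A,B$ in place of $D_a,D_b$. We write $P\sim Q$ if two nets are
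projectively equivalent after a translation of the domain.

A polygon gives the net whose value at $(p,q)$ is vertex $pa+qb$. When
$\gcd(a,b,N)=1$ this identifies polygons with nets, and $D_a,D_b$ with
$A,B$. So we may speak of the surprises of $\Lambda$. Reflecting
$\Lambda$ in a coordinate axis preserves them, and exchanging the two
coordinates negates them.

\subsection{Regular Nets and Generic Nets}
\label{regular}

Define
$$G=\{\gamma\in\R^2:\ \gamma\cdot\lambda\in\pi\Z\text{ for all }\lambda\in\Lambda\}.$$
This lattice contains $\pi\Z^2$ and has covolume $\pi^2/N$. Since
$(2,0),(0,2)\notin\Lambda$, and a group is never the union of two proper
subgroups, there is some $\kappa=(\theta,\eta)\in G$ with
$\theta,\eta\notin\frac\pi2\Z$. After reducing mod $\pi$ and reflecting
$\Lambda$, we can take $\theta,\eta\in(0,\pi/2)$.

The {\it regular net\/} of $\kappa$ puts $P(v)$ on the unit circle at
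angle $2\kappa\cdot v$. Identify the line $\{x: x\cdot y=1\}$ with the
point $y$. Then each $P_t(v)$ has angle $2\kappa\cdot v$ and a radius
$\rho_t>0$ independent of $v$. Indeed, $A$ changes the radius $\rho$ to
$1/(\rho\cos\theta)$ and $B$ changes it to $1/(\rho\cos\eta)$. In
particular, adjacent vertices are distinct in every $P_t$.

Let $X$ be the set of nets on $\Z^2$ inscribed in nonsingular conics. It
is irreducible, of dimension $N+5$. We call $P\in X$ {\it generic\/} if
its $N$ vertices are distinct and adjacent vertices are distinct in every
$P_t$. The regular net shows that this excludes only countably many
proper subvarieties. Being inscribed is a closed condition. So if $t$ is
a surprise then $P_t$ is inscribed wherever it is defined on $X$, and
otherwise $P_t$ is inscribed only on a proper subvariety.

\begin{lemma}
\label{compose}
If $s$ and $t$ are surprises, then $t+(-1)^ts$ is a surprise or $0$.
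\end{lemma}

\startproof
The map $P\to P_t$ is injective on a dense open subset of $X$. The nets
on singular conics form a set of dimension $N+4$. Hence the nets $Q=P_t$
fill a dense subset of $X$, after translating the domain. Therefore
$Q_s=P_{t+(-1)^ts}$ is inscribed.
\endproof

\subsection{The Period Lemma}

A {\it face\/} is a unit square of the grid $\Z^2$. Suppose we have a
nonzero number $K(f,v)$ for each corner $v$ of each face $f$, and that
$K$ is $\Lambda$-periodic. A {\it solution\/} in a vector space $W$ is a
map $V:\Z^2\to W$ such that
\begin{equation}
\label{solution}
\sum_{v\in f}K(f,v)V_v=0\qquad\text{for each face } f.
\end{equation}
Let $C$ be the space of $\Lambda$-periodic scalar functions $\phi$ on the
faces such that
\begin{equation}
\label{adjoint}
\sum_{f\ni v}\phi_fK(f,v)=0\qquad\text{for each vertex } v.
\end{equation}
Mod $\Lambda$ there are as many faces as vertices, and a square matrix
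has the same nullity as its transpose. Hence
\begin{equation}
\label{nullity}
\dim C\ge\dim\mathrm{span}(V)\qquad\text{for each $\Lambda$-periodic solution } V.
\end{equation}

Given a solution $V$ and a vector $\lambda$ of length $n$, we attach a
subspace $H^\lambda_f$ to each face $f=v+[0,1]^2$.
\begin{enumerate}
\item If $\lambda=(p,q)$ with $p,q>0$, then $H^\lambda_f$ is the span of
$V$ on the block $v+[1,p]\times[1,q]$. This block lies between $f$ and
$f+\lambda$.
\item If $\lambda=(n,0)$, let $Y_f$ be the sum of the two terms of
Equation \ref{solution} from the bottom side of $f$. Note that $-Y_f$ is
the sum from the top side. Then $H^\lambda_f$ is the span of
$Y_{f+e_1},\dots,Y_{f+(n-1)e_1}$.
\end{enumerate}
The other cases are defined by applying the symmetries of the grid.

\begin{lemma}[Period]
Let $\lambda\in\Lambda$ have length $n=\dim W$, and let $V$ be a solution
with $V_{v+\lambda}=V_v$. Suppose that the $H^\lambda_f$ are hyperplanes,
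distinct for adjacent faces. Then there is an injective linear map
$\Pi_\lambda:C\to W$ such that
\begin{equation}
\label{incidence}
\Pi_\lambda(\phi)\in H^\lambda_f\quad\Longleftrightarrow\quad\phi_f=0.
\end{equation}
If $V_{v+\mu}=\sigma V_v$ for some $\mu\in\Lambda$ and some linear map
$\sigma$, then $\sigma\Pi_\lambda=\Pi_\lambda$.
\end{lemma}

\startproof
Form the planar graph whose nodes are the edges of the grid, and which
has one arc for each corner $(f,v)$. This arc joins the two sides of $f$
at $v$ and runs counterclockwise around $f$. Give it the weight
$\phi_fK(f,v)V_v$. Each region of this graph is bounded by an oriented
$4$-cycle, around either a face or a vertex of the grid. By Equations
\ref{solution} and \ref{adjoint}, the weights sum to $0$ on each such
cycle. So they are the increments of a $W$-valued function $U$ on the
edges of the grid. The weights are $\lambda$-periodic, and therefore
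$$\Pi_\lambda(\phi)=U(e+\lambda)-U(e)$$
does not depend on the edge $e$. Translating the weights does not change
this period, and translating them by $\mu$ amounts to applying $\sigma$.
This proves the last claim.

Write $H_f=H^\lambda_f$. Suppose that $\lambda=(p,q)$ with $p,q>0$, and
take $f=[0,1]^2$. Let $e$ and $e'$ be the left and top sides of $f$. Then
$U(e')-U(e)$ is a nonzero constant times $\phi_fV_{(0,1)}$. When two
edges share a vertex $v$, their $U$-values differ by a multiple of $V_v$.
Now $e'$ contains $(1,1)$ and $e+\lambda$ contains $(p,q)$. Following a
path in the block between these vertices, we get
$U(e+\lambda)-U(e')\in H_f$. So Equation \ref{incidence} holds provided
that $V_{(0,1)}\notin H_f$. If $V_{(0,1)}$ were in $H_f$, then Equation
\ref{solution} would put $V_{(0,2)},\dots,V_{(0,q)}$ in $H_f$, one after
another. This gives $H_{f-e_1}\subset H_f$, contrary to hypothesis.

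Suppose that $\lambda=(n,0)$. From the left side of $f$ to the right
side, $U$ increases by $\phi_fY_f$. Summing along the row gives
$\Pi_\lambda(\phi)\equiv\phi_fY_f$ mod $H_f$. Again $Y_f\notin H_f$,
because otherwise $H_{f-e_1}\subset H_f$.

Finally, Equation \ref{incidence} implies that $\Pi_\lambda$ is
injective.
\endproof

When $\dim C\ge n$, the map $\Pi_\lambda$ is an isomorphism taking the
hyperplane $\{\phi_f=0\}$ to $H^\lambda_f$. The hyperplanes
$\{\phi_f=0\}$ do not depend on $\lambda$. This is why two short vectors
produce a projective equivalence.

\subsection{Proof of Theorem \ref{periodic}}
\label{higher}

Let $V$ be a net in $\P^{n-1}$ with planar faces. The Laplace transform
$V^{(1)}$ assigns to each face the intersection of the lines containing
its two horizontal sides. The inverse transform $V^{(-1)}$ uses the
vertical sides. {\it General position\/} means that all the $V^{(m)}$
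exist, and that in each of them any $n$ consecutive vertices of a
shortest grid path span $\P^{n-1}$.

Lift $V$ periodically to $\C^n$. No three vertices of a face are
collinear, so $V$ is a solution for some periodic $K$ with nonzero
entries. By Equation \ref{nullity}, $\dim C\ge n$.

The line of a horizontal edge of $V$ is spanned by the points of
$V^{(1)}$ just above and below it. Hence, for $p\ge2$, a $p\times q$
block of $V$ has the same span as a $(p-1)\times(q+1)$ block of
$V^{(1)}$. We repeat this, and note that $Y$ represents $V^{(1)}$ in the
horizontal case and $V^{(-1)}$ in the vertical case. We find, for every
$\lambda=(p,q)$ of length $n$, that the $H_f^\lambda$ are the spans of
$n-1$ vertically consecutive vertices of $V^{(|p|-1)}$.

By general position these spans are hyperplanes, and adjacent ones are
distinct. Also, each vertex is the intersection of the $n-1$ hyperplanes
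that it helps to span. So, if $\mu=(p',q')$, the map
$\Pi_\lambda\Pi_\mu^{-1}$ shows that $V^{(|p'|-1)}\sim V^{(|p|-1)}$.
Since $|p|-|p'|=m$, this proves Theorem \ref{periodic}.

\medskip
\noindent{\bf Remark:\/}
There are examples for every $n$, with $\Lambda=n\Z^2$ and $m=n$. Take
generic polynomials $Z,F_1,F_2$ of degree $n$. Let $z\in\C^n$ list the
roots of $Z$. Let $\alpha_j,\alpha'_j,\beta_j,\beta'_j$, with $j$ mod
$n$, be the roots of $F_1,F_1+Z,F_2,F_2+Z$. Using coordinatewise
operations, set $V_{0,0}=(1,\dots,1)$ and
$$V_{j+1,k}=\frac{z-\alpha_j}{z-\alpha_j'}V_{j,k},\qquad
V_{j,k+1}=\frac{z-\beta_k}{z-\beta_k'}V_{j,k}.$$
This net is projectively periodic. Up to a common factor, the vertices of
a face are quadratic in $z$, so the faces are planar. Likewise, $n$
consecutive vertices of a shortest path give a basis of the polynomials
of degree less than $n$. The Laplace transforms have the same form, up to
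a diagonal map, with shifted lists of roots.

\subsection{Proof of the Main Theorem: Outline}

\noindent{\bf Step 1, The Quadric:\/}
In \S\ref{quadric} we lift the whole sequence $\{P_t\}$ of an inscribed
net to $\P^3$. The Period Lemma applies in $\P^2$ to vectors of length
$3$ and in $\P^3$ to vectors of length $4$, with the same coefficients
$K$. Comparing the periods proves Theorem \ref{short}.

\medskip
\noindent{\bf Step 2, The Lens:\/}
In \S\ref{linear} we linearize at the regular nets. Each point of $G$
gives a recurrence whose $t$th term must vanish, apart from a few trivial
exceptions. The recurrence is hyperbolic on a convex lens. By counting
points of $G$ in the lens we show that a surprise forces inequalities on
the vectors of $\Lambda$. These inequalities do not depend on the size of
$t$.

\medskip
\noindent{\bf Step 3, The List:\/}
In \S\ref{list} we show that only finitely many relation lattices satisfy
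the inequalities. We eliminate the nine that do not belong in the table,
and find all the surprises of the others.

\section{The Lift to the Quadric}
\label{quadric}

\subsection{Lifting the Sequence}

Let $W=\C^2\otimes\C^2$, with the nondegenerate symmetric form
$$\langle x\otimes y,x'\otimes y'\rangle=\det(x,x')\det(y,y').$$
The swap $\sigma(x\otimes y)=y\otimes x$ is an isometry. Its eigenspaces
$W_+$ and $W_-$ have dimensions $3$ and $1$. Let $\pr:W\to W_+$ be the
orthogonal projection. We take $\P(W_+)$ as our plane, and use the form
to identify it with its dual. A generic inscribed net can be written as
$P(v)=[u_v\otimes u_v]$, where $u:\Z^2\to\C^2$ is $\Lambda$-periodic. Let
$P_t^*(v)=P_t(v)^\perp\cap W_+$ be the polar line of $P_t(v)$.

Call $v\in\Z^2$ even or odd according to the parity of $|v|$. Define
lines in $\P(W)$ by
$$L_0(v)=u_v\otimes\C^2\quad(v\text{ even}),\qquad
L_0(v)=\C^2\otimes u_v\quad(v\text{ odd}).$$
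These lines lie on the quadric $\langle w,w\rangle=0$. They satisfy
$L_0=L_0^\perp$ and $\pr(L_0)=P_0^*$.

\begin{lemma}
\label{lift}
$L_0$ extends to a sequence of arrays $L_t$ in $\P(W)$, made of lines for
even $t$ and points for odd $t$, such that the following hold for each
even $t$.
\begin{enumerate}
\item $\pr(L_t)=P_t^*$ and $\pr(L_{t+1})=P_{t+1}$.
\item Horizontally adjacent lines of $L_t$ meet in the point of $L_{t+1}$
between them. Vertically adjacent lines meet in the point of $L_{t-1}$
between them.
\item $L_{-t}=L_t^\perp$.
\end{enumerate}
\end{lemma}

\startproof
Adjacent lines of $L_0$ belong to different rulings, so they meet. This
defines $L_{\pm1}$. Suppose we have $L_{t-1},L_t,L_{t+1}$ for some even
$t\ge0$. Adjacent points of $L_{t+1}$ have distinct projections. We join
vertically adjacent ones to get $L_{t+2}$, which projects onto
$P_{t+2}^*$. Two horizontally adjacent lines of $L_{t+2}$ lie in the span
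of a face of $L_{t+1}$. This span is a plane, because the face lies on
two vertically adjacent lines of $L_t$, and these meet. Our two lines
have distinct projections, so they meet in exactly one point. This
defines $L_{t+3}$, which projects to $P_{t+3}$. The backward construction
is the same.

We prove the third statement by induction. Suppose $L_{-t}=L_t^\perp$
with $t\ge0$, and consider a face of $L_t$ with center $w$. Its two left
lines span the plane $L_{-t-1}(w-e_1/2)^\perp$, and its two right lines
span $L_{-t-1}(w+e_1/2)^\perp$. Both planes contain the two points
$L_{t+1}(w\pm e_2/2)$, and hence the line $L_{t+2}(w)$. Since the points
$L_{-t-1}(w\pm e_1/2)$ span $L_{-t-2}(w)$, we get
$L_{-t-2}(w)=L_{t+2}(w)^\perp$.
\endproof

Combining the last two statements, we see for even $t$ that two
horizontally adjacent lines of $L_t$ span a plane of $L_{1-t}^\perp$, and
two vertically adjacent lines span a plane of $L_{-1-t}^\perp$.

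\subsection{The Hyperplanes}

We will apply the Period Lemma on the grid which indexes $L_1$. Represent
the point of $L_1$ between an even vertex $v$ and an odd vertex $v'$ by
the vector $u_v\otimes u_{v'}$. This gives an array $V$ of vectors with
\begin{equation}
\label{twist}
V_{w+\lambda}=\sigma^{|\lambda|}V_w,\qquad\lambda\in\Lambda.
\end{equation}
A face of $V$ has two vertices on $L_0(v)$ and two on $L_0(v+e_2)$, for
some $v$. None of them is the common point of these lines, because
diagonal neighbors in $P$ are distinct. So the four vectors satisfy a
relation, unique up to scale, with nonzero coefficients. We scale the
lower left coefficient to be $1$. This defines $K$, and $K$ is
$\Lambda$-periodic by Equation \ref{twist}. Both $V$ and $\pr(V)$ are
solutions. The second is $\Lambda$-periodic and spans $W_+$, so
$\dim C\ge3$.

\begin{lemma}
\label{hyper}
Up to a translation of the domain, we have
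$$H^\mu=P^*_{1-\delta(\mu)}\ \text{ for $\pr(V)$ and } |\mu|=3,\qquad
H^\lambda=L^\perp_{\delta(\lambda)-1}\ \text{ for $V$ and } |\lambda|=4.$$
\end{lemma}

\startproof
By symmetry we may take the vectors to be nonnegative. For the solution
$V$, the nonzero vector $Y_f$ lies on the lines of two opposite sides of
$f$. So $Y$ represents $L_{-1}$ in the horizontal case and $L_3$ in the
vertical case. For $\pr(V)$ it represents $P_{-1}$ and $P_3$. We now read
off the spans.
$$
\begin{array}{c|l|c}
\text{vector} & \text{spanned by} & H\\ \hline
(3,0) & \text{2 points in a row of } P_{-1} & P^*_{-2}\\
(2,1) & \text{2 points in a row of } P_1 & P^*_0\\
(1,2) & \text{2 points in a column of } P_1 & P^*_2\\
(0,3) & \text{2 points in a column of } P_3 & P^*_4\\ \hline
(4,0) & \text{3 points in a row of $L_{-1}$, so 2 lines in a row of } L_{-2} & L_3^\perp\\
(3,1) & \text{3 points in a row of $L_1$, so 2 lines in a row of } L_0 & L_1^\perp\\
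(2,2) & \text{a face of $L_1$, so 2 lines in a column of } L_0 & L_{-1}^\perp\\
(1,3) & \text{3 points in a column of $L_1$, so 2 lines in a column of } L_2 & L_{-3}^\perp\\
(0,4) & \text{3 points in a column of $L_3$, so 2 lines in a column of } L_4 & L_{-5}^\perp
\end{array}
$$
Each entry agrees with the stated formula.
\endproof

In particular these subspaces are hyperplanes and adjacent ones are
distinct. So the Period Lemma gives injections $\Pi_\mu:C\to W_+$ when
$|\mu|=3$ and $\Pi_\lambda:C\to W$ when $|\lambda|=4$.

\subsection{Proof of Theorem \ref{short}}

Suppose that $P_s\sim P_{s'}$ with $s$ even. Applying the word in $A,B$
that takes $P_s$ to $P_0$, we get
\begin{equation}
\label{transport}
P_0\sim P_{s'-s}\quad(s'\text{ even}),\qquad
P_0\sim P_{s'+s}\quad(s'\text{ odd}).
\end{equation}

\noindent{\bf Case 1:\/}
Suppose $|\lambda|=|\mu|=3$. Since $\dim C\ge3$, both period maps are
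isomorphisms onto $W_+$. So $\Pi_\lambda\Pi_\mu^{-1}$ takes $H^\mu$ to
$H^\lambda$. By Lemma \ref{hyper},
$P_{1-\delta(\lambda)}\sim P_{1-\delta(\mu)}$. Equation \ref{transport}
gives $P\sim P_t$.

\medskip
\noindent{\bf Case 2:\/}
Suppose $|\lambda|=4$ and $|\mu|=3$. Again $\Pi_\mu:C\to W_+$ is an
isomorphism. By Equation \ref{twist} and the last statement of the Period
Lemma, $\sigma\Pi_\lambda=\Pi_\lambda$. So $\Pi_\lambda$ is also an
isomorphism onto $W_+$. Hence $\Pi_\lambda\Pi_\mu^{-1}$ takes
$P^*_{1-\delta(\mu)}$ to
$$L^\perp_{\delta(\lambda)-1}\cap W_+=P^*_{\delta(\lambda)-1}.$$
Here $1-\delta(\mu)$ is even and $\delta(\lambda)-1$ is odd. Equation
\ref{transport} gives $P\sim P_t$.

\medskip
\noindent{\bf Case 3:\/}
Suppose $|\lambda|=|\mu|=4$. This time we define $C$ using the sublattice
of even vectors of $\Lambda$. Then $V$ is periodic and $\dim C\ge4$. Both
period maps are isomorphisms onto $W$. By Lemma \ref{hyper} there is a
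projective map $\Gamma$ taking $L_{\delta(\mu)-1}$ to
$L_{\delta(\lambda)-1}$, up to translation. Each array determines the
others by joins and intersections, so $\Gamma$ takes $L_s$ to $L_{s+t}$
for all $s$. In particular, the lines of $L_t$ lie on a nonsingular
quadric.

The plane $L_t(v)+W_-=P_t(v)^\perp$ contains a line of this quadric, so
it is a tangent plane. Therefore the points $P_t(v)$ lie on the dual
quadric. They also lie in the plane $\P(W_+)$, and so they lie on a
conic. This completes the proof of Theorem \ref{short}.

\medskip
\noindent{\bf Remark:\/}
Case 3 also solves the dynamics. Up to equivalence, $P^*_{jt}$ is the
projection of the fixed array $L_0$ from the point $\Gamma^{-j}(W_-)$.
Thus $T_3$ acts on all circumscribed octagons by moving a viewpoint
linearly in $\P^3$. Compare the linear fractional transformations found
in \cite[\S 7]{S2} for the centrally symmetric ones.

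\section{Linearization at the Regular Nets}
\label{linear}

\subsection{The Test}

Fix $\kappa=(\theta,\eta)\in G\cap(0,\pi/2)^2$ with $\theta\ne\eta$. Then
$\kappa$ has order at least $5$ mod $\pi\Z^2$. So, for its regular net,
each $P_t$ has at least $5$ distinct vertices.

Take any $\gamma=(\alpha,\beta)\in G$ and set
$\chi(v)=\exp(2i\gamma\cdot v)$. Consider a deformation in which, to
first order in $\epsilon$, the point $P_t(v)$ has radius and angle
$$\rho_t(1+\epsilon x_t\chi(v)),\qquad 2\kappa\cdot v-i\epsilon y_t\chi(v).$$
In polar coordinates the incidence relation is
$\rho\rho'\cos(\psi-\psi')=1$. So if $A$ takes $(x,y)$ to $(x',y')$, then
$$xe^{\pm i\alpha}+x'\pm i\tan\theta\,(ye^{\pm i\alpha}-y')=0.$$
Solving, we find that $A$ and $B$ act by $M(\theta,\alpha)$ and
$M(\eta,\beta)$, where
$$M(\theta,\alpha)=\left[\begin{matrix}-\cos\alpha&\tan\theta\sin\alpha\\
\cot\theta\sin\alpha&\cos\alpha\end{matrix}\right].$$
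These matrices are involutions of determinant $-1$. Their product, in
either order, has determinant $1$ and trace
$$\tau=2\cos\alpha\cos\beta+(r+r^{-1})\sin\alpha\sin\beta,\qquad
r=\frac{\tan\theta}{\tan\eta}.$$
We start with $(x_0,y_0)=(0,1)$, which corresponds to sliding the
vertices along the complexified circle. Then
\begin{equation}
\label{rec}
\begin{gathered}
x_{t+2}+x_{t-2}=\tau x_t,\qquad x_{-1}=\tan\eta\sin\beta,\qquad
x_1=\tan\theta\sin\alpha,\\
x_0=0,\qquad x_2=x_{-1}\cos\alpha-x_1\cos\beta.
\end{gathered}
\end{equation}

\begin{lemma}[Test]
If $t$ is a surprise and $\gamma\not\equiv0,\pm\kappa,\pm2\kappa$ mod
$\pi\Z^2$, then $x_t=0$.
\end{lemma}

\startproof
For small $\epsilon$ the deformed net $P_t$ is inscribed, and its
vertices impose exactly $5$ independent conditions on conics. So the
equation of its conic can be chosen holomorphically in $\epsilon$.
Differentiating at $\epsilon=0$, we see that $x_t\chi(v)$ is the value at
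$P_t(v)$ of a fixed polynomial of degree at most $2$. Thus $x_t\chi(v)$
is a combination of the functions $\exp(2ik\kappa\cdot v)$ with
$|k|\le2$. Distinct characters are linearly independent, so $x_t=0$.
\endproof

\subsection{The Lens}

Call $\Lambda$ {\it even\/} if all its vectors have even length.
Equivalently, $(\pi/2,\pi/2)\in G$.

\begin{lemma}[Lens]
Let $(p,q)\in\Lambda$ with $0<|p|,|q|<N/2$.
\begin{enumerate}
\item If $\Lambda$ has a positive odd surprise then $|q|\le|p|+1$.
\item If $\Lambda$ has an even surprise then either $|\delta(p,q)|\le1$,
or $|\delta(p,q)|=2$ and $\Lambda$ is even.
\end{enumerate}
\end{lemma}

\startproof
Set $D=|\delta(p,q)|$. We may assume that $D\ge2$ and, after a
reflection, that $pq<0$. The determinant of any two vectors of $\Lambda$
is divisible by $N$. Hence
$$\kappa=(\theta,\eta)=\frac\pi N(|q|,|p|)\in G.$$
For $\alpha\in(0,\pi)$ put $\ell(\alpha)=\log\tan(\alpha/2)$. Then
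$\sin\alpha=1/\cosh\ell(\alpha)$ and $\cos\alpha=-\tanh\ell(\alpha)$. For
$\gamma\in(0,\pi)^2$ this gives
$$\tau-2=2\sin\alpha\sin\beta\,\big(\cosh(\log r)-\cosh(\ell(\alpha)-\ell(\beta))\big).$$
So $\tau>2$ on the {\it lens\/}
$$\Omega=\{(\alpha,\beta)\in(0,\pi)^2:\ |\ell(\alpha)-\ell(\beta)|<|\log r|\}.$$
The lens lies between the graphs of $2\arctan(R\tan(\alpha/2))$ for
$R=r^{\pm1}$. This function has derivative
$R/(\cos^2(\alpha/2)+R^2\sin^2(\alpha/2))$. So the upper graph is
strictly concave, the lower graph is strictly convex, and $\Omega$ is
strictly convex.

Let $\zeta=(\pi,\pi)\in G$. The points $0,2\kappa,\zeta,\zeta-2\kappa$
lie on $\partial\Omega$. Hence the parallelogram with these vertices lies
in $\Omega$, except for the vertices themselves. Its half
$$F=\{s\kappa+s'(\zeta-2\kappa):\ 0\le s,s'<1\}$$
is spanned by vectors of $G$ and has area $\pi|\theta-\eta|=D\pi^2/N$. So
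$F$ contains exactly $D$ points of $G$. Let $\gamma$ be any nonzero one.
Both $\gamma$ and $\gamma+\kappa$ lie in $\Omega$, and neither is among
$\kappa,2\kappa,\zeta-\kappa,\zeta-2\kappa$. So the Test Lemma applies to
both.

Suppose that $|q|>|p|$. Then $r>1$, and at $\gamma$ we have
$$\frac{x_1}{x_{-1}}=r\,\frac{\cosh\ell(\beta)}{\cosh\ell(\alpha)}
\ge re^{-|\ell(\alpha)-\ell(\beta)|}>1.$$
Since $\tau>2$, Equation \ref{rec} gives $0<x_{-1}<x_1<x_3<\cdots$. So
there is no positive odd surprise. This proves the first statement.

Now suppose there is an even surprise. Since $x_0=0$ and $\tau>2$, we
must have $x_2=0$, both at $\gamma$ and at $\gamma+\kappa$. The first
condition says that $\cot\alpha=z\tan\theta$ and $\cot\beta=z\tan\eta$
for some $z$. By the addition formula, the second condition then reads
$$\frac{z-1}{1+z\tan^2\theta}=\frac{z-1}{1+z\tan^2\eta}.$$
So $z=0$ or $z=1$. That is, $\gamma=\zeta/2$ or $\gamma=\zeta/2-\kappa$.
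The point $\zeta/2$ has $s=1$ and is not in $F$. Hence there is only one
choice for $\gamma$. This shows that $D=2$ and $\zeta/2\in G$.
\endproof

\subsection{Proof of Theorem \ref{words}}

We may assume $N\ge5$. Linearize at the regular $N$-gon. Put
$\theta_j=\pi a_j/N$ and $S=\sum a_j$, and let $x(\psi)$ be the upper
right entry of
$$M(\theta_s,a_s\psi)\cdots M(\theta_1,a_1\psi).$$
The proof of the Test Lemma gives $x(\pi k/N)=0$ for
$k\not\equiv0,\pm1,\pm2$ mod $N$. Also $x(0)=0$. Now $e^{iS\psi}x(\psi)$
is a polynomial of degree at most $S$ in $e^{2i\psi}$. The coefficient of
$e^{i\alpha}$ in $M(\theta,\alpha)$ is
$$\frac12\left[\begin{matrix}-1\\-i\cot\theta\end{matrix}\right]
\left[\begin{matrix}1&i\tan\theta\end{matrix}\right].$$
So the coefficient of degree $S$ in our polynomial is a nonzero multiple
of $\prod_j(\tan\theta_{j+1}-\tan\theta_j)\ne0$. The polynomial has at
least $N-4$ roots, so $N-4\le S$.

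\section{The Classification}
\label{list}

\subsection{Common Divisors}
\label{coprime}

\begin{lemma}
If $\gcd(a,b,N)>1$ then there is no surprise.
\end{lemma}

\startproof
The polygon splits into at least two nets, on which the maps act
separately. Take $\kappa=(\theta,\eta)=(\pi a/N,\pi b/N)$. Keep one net
regular and slide another along the same circle. If $t$ is a surprise,
the first net fixes the conic containing $P_t$. So $x_t=0$ for every
$\gamma\in G$, with no exceptions.

For $\gamma=2\kappa$ we have $\tau=2$, and Equation \ref{rec} gives
$$x_{2m}=2m(\sin^2\eta-\sin^2\theta),\qquad
x_{2m+1}=2(m+1)\sin^2\theta-2m\sin^2\eta.$$
So $t$ is odd. Exchanging $a$ and $b$ if necessary, we have $t=2m+1>0$.
Then $m\ge1$, and we can set $\xi=(m+1)\sin^2\theta=m\sin^2\eta$.

For $\gamma=\kappa$ we have $\tau=\cos\theta/\cos\eta+\cos\eta/\cos\theta$.
This gives $x_{2m+1}=z-1/z$ with $z=\cos^m\eta/\cos^{m+1}\theta$. Hence
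$z=1$, and
$$\Big(1-\frac\xi m\Big)^m=\Big(1-\frac\xi{m+1}\Big)^{m+1}.$$
This is impossible, because $(1-\xi/m)^m$ is strictly increasing in
$m>\xi$.
\endproof

\subsection{Reduction to a Finite List}
\label{finite}

Suppose now that $\gcd(a,b,N)=1$ and that there is a surprise. Let
$[h,c,d]$ denote the lattice generated by $(h,c)$ and $(0,d)$. After a
reflection,
$$\Lambda=[h,c,d],\qquad hd=N,\qquad d\ge3,\qquad 0\le c\le d/2,\qquad
\gcd(h,c,d)=1.$$
The last condition says that $\Z^2/\Lambda$ is cyclic. Here
$h=\gcd(b,N)$, and we set $g=\gcd(c,d)=\gcd(a,N)$. Exchanging $a$ and $b$
exchanges $g$ and $h$. If $h=1$ then $2\le c<N/2$, because $\Lambda$ has
no vectors of length $1$ or $2$.

Let $J$ be the largest value of $|q|<N/2$ with $(h,q)\in\Lambda$. Then
\begin{equation}
\label{J}
J=\begin{cases}
hd/2-c & \text{if $h$ is even and } c>0,\\
(h-1)d/2+c & \text{if $h$ is odd and } c<d/2,\\
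(h-2)d/2 & \text{otherwise.}
\end{cases}
\end{equation}
In all cases $J\ge(h-2)d/2$.

\medskip
\noindent{\bf Case 1:\/}
Suppose that $\Lambda$ and the surprise are both even. Then $d$ and $h+c$
are even, so $h$ is odd. Likewise $g$ is odd. If the coprime numbers
$g,h$ both exceed $1$, we can arrange that $h\ge5$. Then $d\ge2g\ge6$ and
$J\ge3h-6>h+2$, contrary to the Lens Lemma. So we can arrange that $h=1$.
The Lens Lemma gives $c=3$. Applied to $(2,6)\in\Lambda$, it also gives
$N\le12$. We get $[1,3,N]$ with $N=8,10,12$. These are the last three
rows of the table.

\medskip
\noindent{\bf Case 2:\/}
Otherwise we can arrange that the surprise is positive and odd, or else
that it is even and $\Lambda$ is not even. In both situations the Lens
Lemma says that
\begin{equation}
\label{gap}
\text{no $(p,q)\in\Lambda$ has $p\ne0$ and } |p|+1<|q|<N/2.
\end{equation}
In particular $J\le h+1$. If $h=1$ then $c=2$, and the vector $(2,4)$
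gives $N\le8$. In general $3(h-2)/2\le h+1$, so $h\le8$. For
$h=2,\dots,8$ we solve $J\le h+1$ using Equation \ref{J}. We discard the
lattices with $\gcd(h,c,d)>1$ and those containing $(2,0)$.
$$
\begin{array}{c|l|l}
h & \text{in the table of Theorem \ref{main}} & \text{other candidates}\\ \hline
1 & [1,2,N],\ 5\le N\le8 & \\
2 & [2,1,3],\ [2,1,4] & [2,2,5],\ [2,3,6]\\
3 & [3,1,3],\ [3,0,4] & [3,2,4],\ [3,4,8]\\
4 & [4,0,3] & [4,1,3],\ [4,0,5]\\
5 & & [5,0,3],\ [5,2,4]\\
8 & & [8,0,3]
\end{array}
$$
The values $h=6,7$ give nothing. None of these lattices is even. So an
even relation lattice has no odd surprise.

\subsection{The Nine Other Candidates}

The lattice $[3,4,8]$ contains $(6,8)$, which violates Equation
\ref{gap}. For the rest we use the Test Lemma. Numerical angles are in
degrees.

For $[2,3,6]$ take $\kappa=(45,30)$ and $\gamma=(45,90)$. Then
$$\tau=\frac4{\sqrt6},\qquad x_1=\frac1{\sqrt2},\qquad
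x_{-1}=x_3=\frac1{\sqrt3},\qquad x_{\pm2}=\pm\frac1{\sqrt6}.$$
In a $3$-adic absolute value we have $|\tau|>1$ and
$|x_{-1}|=|x_3|>|x_1|$. By Equation \ref{rec}, $|x_t|$ strictly increases
as odd $t$ moves away from $1$, and as even $t$ moves away from $0$. So
there is no surprise of either sign. This also eliminates $[3,2,4]$,
which is the same lattice with the coordinates exchanged.

For the last six lattices we use two constraints on odd surprises. In the
next lemma, $\kappa$ is any point as in \S\ref{linear}.

\begin{lemma}
\label{bounds}
Suppose $2m+1>0$ is a surprise. Then $h$ divides $m+1$ and $g$ divides
$m$. If the Test Lemma applies to some $\gamma$ with $\tau>2$ and
$x_2\ne0$, then $m\le|x_1/x_2|$.
\end{lemma}

\startproof
If $h>1$ we test $(\pi/h,0)\in G$. Here $x_{-1}=0$ and
$\tau=2\cos(\pi/h)$. So $x_{2m+1}$ is a nonzero multiple of
$\sin((m+1)\pi/h)$. If $g>1$ we test $(0,\pi/g)$. Here $x_1=0$, and
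$x_{2m+1}$ is a nonzero multiple of $\sin(m\pi/g)$. This proves the
divisibility.

For the last claim, note that
$$x_t^2-\tau x_tx_{t+2}+x_{t+2}^2=x_2^2\qquad(t\text{ odd}).$$
Indeed, the recurrence preserves the left side, and the identity for
$t=-1$ follows by expanding Equation \ref{rec}. Since $x_{2m+1}=0$, we
get $|x_{2m-1}|=|x_2|$. Running the recurrence backwards and using
$\tau>2$, we get $|x_{2m+1-2k}|\ge k|x_2|$. Take $k=m$.
\endproof

The next table gives $\kappa$ and $\gamma$ for each lattice. We have
reflected $[4,1,3]$. The decimals are rounded, and the last column is the
least $m\ge0$ allowed by the divisibility conditions.
$$
\begin{array}{c|c|c|c|c|c}
\Lambda & \kappa & \gamma & \tau & |x_1/x_2| & m\ge\\ \hline
{[2,2,5]} & (18,72) & (54,36) & 5.51 & 0.31 & 1\\
{[4,-1,3]} & (15,60) & (60,60) & 5.46 & 0.37 & 3\\
{[4,0,5]} & (45,72) & (90,72) & 3.24 & 3.24 & 15\\
{[5,0,3]} & (36,60) & (72,60) & 2.62 & 5.85 & 9\\
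{[5,2,4]} & (18,45) & (90,45) & 2.41 & 1.41 & 4\\
{[8,0,3]} & (22.5,60) & (90,60) & 3.83 & 2.00 & 15
\end{array}
$$
In each row Lemma \ref{bounds} excludes positive odd surprises. Since
$\tau>2$ and $x_2\ne0$, there are no even surprises either. So only the
triples in Theorem \ref{main} can have a surprise.

\subsection{The Exact List of Surprises}

Suppose $\Lambda$ is generated by vectors of length at most $4$. Choose
two independent ones, $\lambda$ and $\mu$, with $|\mu|\le|\lambda|$.
Theorem \ref{short} gives a surprise unless $\delta(\lambda)=\delta(\mu)$.
In that case the lengths have the same parity and so are equal. Thus
$\lambda=(p,q)$ and $\mu=\pm(p,-q)$. Then $(2p,0),(0,2q)\in\Lambda$,
which forces $|p|=|q|=2$, and we can use $(4,0)$ and $(0,4)$ instead.
This proves the first statement of the Main Theorem.

The surprises listed in the table all occur, by Theorem \ref{short} and
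Lemma \ref{compose}. When $|\lambda|=|\mu|$ we use both orders of
$\lambda,\mu$. For hexagons we also use the pair $(3,0),(1,-2)$, and for
pentagons there is nothing to prove. It remains to exclude the other
values of $t$. Take $\kappa=(\pi a/N,\pi b/N)$.

\begin{enumerate}
\item For $(6;2,1)$ test $\gamma=3\kappa$. Here $\tau=x_0=x_1=0$, while
$x_{-1}$ and $x_2$ are nonzero. So $x_t=0$ only when $t\equiv0,1$ mod
$4$.

\item For $(7;2,1)$ and $(9;1,3)$, the Lens Lemma applied to $(3,\pm1)$
excludes even surprises. For $(8;2,1)$ test $\gamma=3\kappa$, where
$\tau^2=1+1/\sqrt2$. For $(12;3,4)$ test $\gamma=5\kappa$, where
$\tau^2=1/2$. In both cases $x_2\ne0$. So $x_{2m}=0$ with $m\ne0$ would
force $\tau=2\cos(k\pi/m)$ for some integer $k$. But $\tau$ is not an
algebraic integer. Thus these four triples have no even surprise. By
Lemma \ref{compose}, each has only one odd surprise.

\item For $(N;1,3)$ with $N=8,10,12$ the lattice is even, so there is no
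odd surprise by \S\ref{finite}. If $N=10$ or $12$, any even surprise not
in the table would make $2$ a surprise, by Lemma \ref{compose}. But
$\gamma=3\kappa$ has $0<\alpha<\pi/2<\beta<\pi$, and so $x_2>0$.
\end{enumerate}
This completes the proof of the Main Theorem.

\end{document}
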